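\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Ll}{\mathcal L}
\newcommand{\pl}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pr}{\noindent{\bf Proof.}\quad}
\newcommand{\epr}{\ $\Box$\vspace{2mm}}
\newtheorem{defin}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Backward flow invariant domains and the embedding problem for
algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Classical theorems of Baker, Szekeres, and Karlin and McGregor say that a
single-valued function which embeds into a flow near a parabolic fixed
point, or between two fixed points, is linear fractional. We solve both
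embedding problems for finitely valued functions, in particular for all
algebraic functions: an embedding forces an algebraic linearization. We
also prove that if a semigroup on the unit disk has a backward flow
invariant domain and one nontrivial algebraic element, then its K{\oe}nigs
function and all its elements are algebraic.

The proofs rest on a finiteness lemma for monodromy. This lemma also shows
that a power series in $1/w$ which solves an algebraic difference equation
of any order is either algebraic or divergent.
\end{abstract}

Let $\Delta$ be the open unit disk and $\overline\C$ the Riemann sphere. By
a {\it semigroup} we mean a family $\Ss=\{F_t\}_{t\ge0}$ of holomorphic
self-mappings of $\Delta$ such that $F_{t+s}=F_t\circ F_s$ and
$F_t(z)\to z$ as $t\to0^+$. We always assume that no $F_t$ with $t>0$ is
the identity or an elliptic automorphism.

\begin{defin}
A nonempty domain $\Omega\subset\Delta$ is a (backward) {\bf flow invariant
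domain} ({\bf FID}) for $\Ss$ if every $F_t$ restricts to an automorphism
of $\Omega$.
\end{defin}

These domains were studied by Elin, Shoikhet and Zalcman \cite{ESZ}, who
related them to the problem of embedding a given function into a continuous
group. Each of the three examples in \cite{ESZ} consists entirely of
algebraic functions. This leads to the following problem. {\bf Which
algebraic functions can be embedded into a semigroup that has a FID? More
generally, which algebraic functions can be embedded into a flow along an
orbit that joins two fixed points, distinct or not?}

We first recall some standard facts (see \cite{BP}, \cite{BCD}). A
semigroup solves the equation $\pl_tF_t+f(F_t)=0$, whose {\it generator}
$f$ has the Berkson--Porta form
\begin{equation}\label{bp}
f(z)=(z-\tau)(1-\bar\tau z)p(z),\qquad \Re p\ge0 .
\end{equation}
Here $\tau\in\overline\Delta$ is the Denjoy--Wolff point: $F_t\to\tau$
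locally uniformly as $t\to\infty$. Put $\beta=f'(\tau)$. If
$\tau\in\Delta$, then $\Re\beta>0$. If $\tau\in\pl\Delta$, then derivatives
at $\tau$ are angular, $\beta\ge0$ and $F_t'(\tau)=e^{-\beta t}$. There is
a univalent {\it K{\oe}nigs function} $h$ with
\begin{equation}\label{koenigs}
h\circ F_t=e^{-\beta t}h\quad\mbox{if }\beta\ne0,\qquad
h\circ F_t=h+t\quad\mbox{if }\beta=0 .
\end{equation}
Equivalently, $h'f=\beta h$ or $h'f=-1$, respectively. A point
$\eta\in\pl\Delta$ is {\it repelling} if
$f'(\eta):=\angle\lim_{z\to\eta}f(z)/(z-\eta)$ is finite and negative. For
$\beta\neq0$, a FID exists if and only if there is a repelling point
\cite[Theorem 1]{ESZ}. For $\beta=0$ there may also be FID's whose orbits
both start and end at $\tau$; see \cite{BCDG}. General criteria for the
embeddability of a self-mapping, in terms of its centralizer, are given in
\cite{CDG1}, \cite{CDG2}.

For functions with a global single-valued continuation, embeddability is
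very restrictive. Baker \cite{B64} and Szekeres \cite{Sz} showed that a
function meromorphic in $\C$ which embeds into a flow near a fixed point of
multiplier $1$ is linear fractional. Further results on this local problem
are in \cite{B67} and \cite{Ec}; see also \cite{AB}. Karlin and McGregor
\cite{KM2} reached the same conclusion for a flow along an invariant
segment joining an attracting and a repelling fixed point. They worked in
the class $\Ll$ of functions that are single-valued and holomorphic outside
a closed countable subset of $\overline\C$. We drop single-valuedness.

\begin{defin}\label{class}
A function $F$ holomorphic in a domain belongs to the class $\Ll^*$ if
there are a closed, at most countable set $Z\subset\overline\C$ and
functions $a_1,\dots,a_d$ meromorphic in $\overline\C\setminus Z$ such that
$P(z,F(z))=0$ off $Z$, where
\[
P(z,\xi)=\xi^d+a_1(z)\xi^{d-1}+\dots+a_d(z).
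\]
\end{defin}

The case $d=1$ gives the class $\Ll$, the case $Z=\emptyset$ gives the
algebraic functions, and the case $Z=\{\infty\}$ gives the algebroid
functions in the plane.

\begin{theorem}\label{T1}
Let $\Ss=\{F_t\}_{t\geq0}$ be a semigroup on $\Delta$ which has a FID. The
following assertions are equivalent.

(i) For some $t>0$, $F_t$ belongs to $\Ll^*$ with
$Z\cap\pl\Delta=\emptyset$.

(ii) For some $t>0$, $F_t$ is algebraic.

(iii) Every $F_t$ is algebraic.

(iv) The K{\oe}nigs function $h$ is algebraic.

\noindent In this case $f$ is algebraic, $\beta$ is real, and there are
only finitely many repelling points $\eta$. If $\beta\ne0$, each ratio
$\beta/f'(\eta)$ is rational. If $\beta=0$, there are no repelling points.
\end{theorem}

No boundary regularity of the generator is assumed here. For $\beta\ne0$,
the function $h$ maps the maximal FID at $\eta$ onto a spiral wedge with
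exponent $-\beta/f'(\eta)$ \cite{ESZ}. Thus a single algebraic element
forces all these wedges to be straight sectors whose angles are rational
multiples of~$\pi$.

The next theorem needs no invariant disk.

\begin{theorem}\label{T2}
Let $f$ be holomorphic in a domain $D\subset\C$, and let $\Psi:\R\to D$ be
a nonconstant solution of $\Psi'=-f(\Psi)$ having limits $z_\pm\in D$ as
$t\to\pm\infty$. Denote by $F_t$ the time-$t$ map of this equation, defined
in a connected neighborhood of $\overline{\Psi(\R)}$. Then $F_1\in\Ll^*$ if
and only if one of the following holds.

(a) The numbers $f'(z_\pm)$ are nonzero, their ratio is rational, and the
equation $h'f=f'(z_+)h$ has a nonzero algebraic solution.

(b) $f'(z_+)=f'(z_-)=0$, and the equation $h'f=-1$ has an algebraic
solution.

\noindent In both cases $f$ and all the functions $F_t$ are algebraic.
\end{theorem}

\noindent{\bf Remark 1.} These theorems give a simple test. {\it If $h$ is
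algebraic and nonconstant and $h\circ F$ is a nonconstant affine function
of $h$, then the irreducible polynomial equation between $z$ and $F(z)$ has
the same degree in both variables.} Indeed, if two nonconstant meromorphic
functions $u,v$ on a compact Riemann surface satisfy an irreducible
equation $R(u,v)=0$, then $\deg v/\deg u=\deg_uR/\deg_vR$. Take a surface
on which $z,F,h$ are meromorphic. The pairs $(z,h)$ and $(F,h\circ F)$
satisfy the same equation, and $\deg(h\circ F)=\deg h$. Hence
$\deg F=\deg z$, which proves the claim. In particular, if $F_1\in\Ll$ in
Theorem~\ref{T2}, then $F_1$ is rational of degree one. This is the
conclusion of Karlin and McGregor.

\vspace{2mm}

To state the local result, consider a germ $\Phi(x)=x+ax^{k+1}+\cdots$ with
$a\ne0$. We use the following classical facts (see \cite[\S10]{Mi},
\cite[\S21]{IY}). To each of the $k$ attracting (respectively, repelling)
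directions there corresponds a univalent function $\psi$ on a half-plane
$\Re w>R$ (respectively, $\Re w<-R$), the inverse of a Fatou coordinate,
such that $\psi(w+1)=\Phi(\psi(w))$ and
\begin{equation}\label{fatou}
\psi(w)\sim C(\pm w)^{-1/k},\qquad \frac{\psi'(w)}{\psi(w)}\sim-\frac1{kw}
\end{equation}
as $w\to\infty$ in horizontal half-strips. The images of the attracting
functions $\psi$ are disjoint and absorb all nonzero orbits of $\Phi$ that
tend to $0$. The same holds for the repelling ones and $\Phi^{-1}$. Each
$\psi$ continues to the half-planes $|\Im w|>R'$. For adjacent repelling
and attracting directions we have $\psi_-=\psi_+\circ H$ in one of these
half-planes. The $2k$ functions $H$ are the {\it horn maps}, or
\'Ecalle--Voronin invariants. The germ $\Phi$ is the time-one map of a
holomorphic vector field vanishing at $0$ if and only if all its horn maps
are translations \cite{Ec}, \cite{Vo}.

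\begin{theorem}\label{T3}
Let $F(z)=z+az^{k+1}+\cdots$, $a\ne0$, belong to $\Ll^*$. The following
assertions are equivalent.

(i) $F$ is the time-one map of a holomorphic vector field vanishing at $0$.

(ii) At least one horn map of $F$ is a translation.

(iii) There is an algebraic function $\sigma$, holomorphic at $0$, with
$\sigma(0)=0$, $\sigma'(0)\ne0$ and
\[
\sigma\circ F=\frac{\sigma}{(1+\sigma^k)^{1/k}}\,.
\]
\end{theorem}

The method is not confined to equations of the first order.

\begin{theorem}\label{T4}
Let $A$ be a nonzero polynomial in $n+2$ variables.

(a) Let $y$ be meromorphic at $\infty$ as a function of $w$, or of some
root $w^{1/l}$. If $A\bigl(w,y(w),y(w+1),\dots,y(w+n)\bigr)=0$, then $y$ is
algebraic.

(b) Let $q>1$, and let $Y$ be meromorphic in a connected neighborhood of
the arc $[0,+\infty]\subset\overline\C$. If
$A\bigl(x,Y(x),Y(qx),\dots,Y(q^nx)\bigr)=0$, then $Y$ is algebraic.
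\end{theorem}

In other words, the integer translates of a transcendental function
holomorphic at infinity are algebraically independent over $\C(w)$. For
linear equations, statements of this kind belong to Birkhoff's theory of
connection matrices~\cite{Bi}.

The following examples illustrate Theorems~\ref{T1} and~\ref{T3}.

\vspace{2mm}

\noindent{\bf Example 1.} For $-1<a<1$, the generator
$f(z)=z(1-z^2)/(1+az)$ has the repelling points $\pm1$, and
\[
h(z)=z(1-z)^{-(1+a)/2}(1+z)^{-(1-a)/2}.
\]
If $a$ is rational, every $F_t$ is algebraic. If $a$ is irrational, no
$F_t$ with $t>0$ is algebraic, or even algebroid. An algebraic semigroup
with $\beta=0$ is given by $h(z)=(1+z)^2/(1-z)^2$. The upper and lower
half-disks are FID's for it.

\vspace{2mm}

\noindent{\bf Example 2.} The FID cannot be omitted in Theorem~\ref{T1}.
Let $h_0$ be the local K{\oe}nigs function of $z/2+z^2$. For small
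$\varepsilon>0$, the function $h(z)=h_0(\varepsilon z)$ is starlike in
$\Delta$, so $z/2+\varepsilon z^2$ embeds into a semigroup. By Remark~1,
$h$ is transcendental.

Nor is a single backward orbit enough. The functions
$F_t(z)=1-(1-z)^{e^{-t}}$ form a semigroup which acts as a group on the
interval $(0,1)$, but $F_t$ is algebraic only when $e^{-t}$ is rational.

\vspace{2mm}

\noindent{\bf Example 3.} The germ $F(z)=z(1-2z+bz^2)^{-1/2}$ passes the
test of Remark~1. In the variable $W=1/z$ it reads
$W-1+\frac{b-1}{2W}+O(W^{-2})$. If it is embeddable, then $h=1/\sigma$ is
meromorphic at $W=\infty$ and $h\circ F=h+1$. Comparing the coefficients of
$1/W$ gives $b=1$. So $F$ is embeddable only when $F(z)=z/(1-z)$.

\vspace{3mm}

As in the single-valued theory, we continue an orbit to complex time by
means of the equation $\Psi(w+1)=F(\Psi(w))$. The difficulty is that each
step may multiply the number of branches by $d$, so the continuation could
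be infinitely valued. However, any given loop has trivial monodromy once it
is moved far enough to the left or to the right. The next lemma shows that
this forces finiteness. Its idea comes from Willis's construction of tidy
subgroups in totally disconnected groups \cite{Wi}, where the elements
lying in almost all conjugates of a suitable compact open subgroup, under
the powers of a fixed element, are shown to form a relatively compact set.

\begin{lemma}[cf. \cite{Wi}]\label{L1}
Let $\theta$ be an automorphism of a group $G$, and let $S$ be a subgroup.
Put $S_n=\theta^n(S)$ and $G_j=\bigcap_{n<j}S_n$. Suppose that each element
of $G$ lies in $S_n$ for all but finitely many $n\in\Z$, and that
$[G_0:G_1]<\infty$. Then $G=G_{-k}S$ for some $k\ge0$, and $[G:S]<\infty$.
\end{lemma}

\pr Write $G_0=G_1x_1\cup\dots\cup G_1x_r$, and choose $k\geq0$ so that
every $x_i$ lies in $S_n$ for all $n>k$. If $j<-k$, then $x_i\in S_{-j}$,
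that is, $\theta^j(x_i)\in S$. Therefore
\[
G_j=\theta^j(G_0)=\bigcup_iG_{j+1}\theta^j(x_i)\subset G_{j+1}S .
\]
So $G_jS=G_{-k}S$ for all $j\le-k$. Since $G=\bigcup_jG_j$, we get
$G=G_{-k}S$. Finally, $G_1\subset S$ and $[G_{-k}:G_1]=r^{k+1}$. \epr

From now on, $\Sigma$ is a strip $|\Im w|<\varepsilon$, and
$D_r=\{|w|<r\}$. For $y$ meromorphic in $\Sigma$, put $y_n(w)=y(w+n)$. We
call $y$ {\it two-sided} if, for every $r$, all but finitely many of the
functions $y_n$, $n\in\Z$, extend meromorphically from $\Sigma\cap D_r$ to
$D_r$. We consider two kinds of equations.

\vspace{1mm}

(A) $P(y_0,y_1)=0$, where $P$ is as in Definition~\ref{class}.

(B) $y_0$ is algebraic over $K(y_{-m},\dots,y_{-1})$ for some $m\ge0$,
where $K\supset\C$ is a field of functions meromorphic in $\C$, invariant
under $w\mapsto w\pm1$.

\vspace{1mm}

\noindent When working with (A), we remove multiple factors from $P$ and
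add to $Z$ the point $\infty$, the poles of the $a_j$ and the zeros of the
discriminant. The set $Z$ remains closed and countable. We use freely that
a plane domain remains pathwise connected after a countable set is removed,
and that a nonempty closed countable set has an isolated point.

\begin{lemma}\label{L2}
Let $y$ be nonconstant and two-sided, and let it satisfy {\rm(A)} or
{\rm(B)}. Then there are a countable set $E=E+1$ and a line
$\ell=w_0+\R\subset\Sigma\setminus E$ with the following properties.

(i) The germ of each $y_n$ at $w_0$ continues holomorphically along every
path in $\C\setminus E$. In case {\rm(A)}, its values along the path omit
$Z$.

(ii) Continuation of $y_0$ along loops gives only finitely many distinct
germs $y^{(1)},\dots,y^{(N)}$. In case {\rm(B)}, they are algebraic over
$K(y_n:n\in\Z)$.

(iii) The coefficients of
\[
Q(w,z)=\prod_{j=1}^N\bigl(z-y^{(j)}(w)\bigr)
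\]
extend to single-valued holomorphic functions outside a closed subset of
$\C$ contained in $E$.
\end{lemma}

\pr (i) Fix a positive integer $r$. Call a function meromorphic in $\Sigma$
{\it free} if it continues holomorphically along all paths in $D_r$ which
start in $\Sigma$ and avoid some countable set. Since $y$ is two-sided,
$y_n$ is free for all sufficiently negative $n$.

Suppose that $y_j$ is free for all $j<n$, and put $m=1$ in case (A). The
joint meromorphic continuation of $y_{n-m},\dots,y_{n-1}$ within $D_r$ is a
connected Riemann surface $\mathcal R$ spread over $D_r$. By the
Poincar\'e--Volterra theorem, its discrete subsets are countable. In case
(B), the minimal polynomial of $y_n$ over $K(y_{n-m},\dots,y_{n-1})$ has
coefficients meromorphic on $\mathcal R$. We exclude the projections of
their poles and of the zeros of the discriminant. In case (A), we exclude
the projection of $y_{n-1}^{-1}(Z)\subset\mathcal R$, which is countable
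because $y_{n-1}$ is nonconstant. Along the remaining paths, $y_n$
continues as a simple root of a monic polynomial with holomorphic
coefficients. So $y_n$ is free.

Let $E$ be the union of all integer translates of the sets excluded for all
$n$ and $r$. It is countable, so some horizontal line in $\Sigma$ misses it.

(ii) By the monodromy theorem, $G=\pi_1(\C\setminus E,w_0)$ acts on the
germs at $w_0$ which continue along all paths in $\C\setminus E$. We order
products so that this is a left action. For a loop $g$, let $\theta(g)$ be
the loop which goes from $w_0$ to $w_0-1$ along $\ell$, follows $g-1$, and
returns along $\ell$. This defines an automorphism of $G$, and $\theta(g)$
fixes $y_{n+1}$ if and only if $g$ fixes $y_n$. So if $S$ is the stabilizer
of $y_0$, then $S_n=\theta^n(S)$ is the stabilizer of $y_n$.

Each loop lies in some $D_r$, and hence fixes all but finitely many $y_n$.
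The group $G_0$ fixes all $y_n$ with $n<0$. By (A) or (B), it sends $y_0$
to roots of one fixed polynomial, so $[G_0:G_1]<\infty$. By Lemma~\ref{L1},
the orbit $Gy_0=G_{-k}y_0$ is finite. In case (B), $y_0$ is a root of a
polynomial over $K(y_n:n<-k)$. The group $G_{-k}$ fixes its coefficients,
so every $y^{(j)}$ is a root of it.

(iii) A coefficient $s$ of $Q$ is fixed by $G$, so it has a well-defined
germ at each $w\in\C\setminus E$. Represent this germ in a disk $U_w$. Any
point of $U_w\setminus E$ can be joined to $w$ in $U_w\setminus E$, so the
representative gives the germ of $s$ at that point too. Hence the
representatives agree on overlaps and define $s$ on the open set
$\bigcup U_w\supset\C\setminus E$. \epr

The remaining singularities will be removed by a version of the
Casorati--Weierstrass theorem.

\begin{lemma}\label{L3}
Let $U$ be a punctured disk and $E\subset U$ a countable set. Let $Q(u,z)$
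be a monic polynomial in $z$ whose coefficients are meromorphic in $U$,
with poles only in $E$. Suppose that the number of solutions
$u\in U\setminus E$ of $Q(u,z)=0$ is bounded independently of $z\in\C$.
Then the coefficients are meromorphic at the center of $U$.
\end{lemma}

\pr Choose $z_0$ with the largest number of solutions. Surround these
solutions by disjoint closed disks in $U$ that contain no poles. By
Hurwitz's theorem, there is $\delta>0$ such that $Q(\cdot,z)$ has a zero in
each disk whenever $|z-z_0|<\delta$. Except for countably many $z$, these
zeros are not in $E$, and then by maximality there are no other solutions.
The exceptional $z$ account for only countably many solutions.

Thus, for all $u$ near the center and outside a countable set, the roots
$z_j$ of $Q(u,\cdot)$ satisfy $|z_j-z_0|\ge\delta$. The coefficients of
\[
\frac{Q(u,z_0+\xi)}{Q(u,z_0)}=\prod_j\left(1+\frac{\xi}{z_0-z_j}\right)
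\]
are therefore bounded near the center and extend holomorphically to it. The
leading one is $1/Q(u,z_0)$, and the assertion follows. \epr

\begin{defin}
A function $y$ holomorphic in $\Sigma$ has a {\bf regular end} at
$\pm\infty$ if there is a half-plane $\Pi_\pm=\{\Re(c_\pm w)>R\}$, with
$\pm\Re c_\pm>0$, such that $y$ extends from $\Sigma\cap\Pi_\pm$ to a
holomorphic function $y_\pm$ on $\Pi_\pm$ of one of two types.

{\rm(P)} $c_\pm=\pm1$, and $y_\pm$ has bounded valence.

{\rm(H)} $y_\pm(w)=\varphi(e^{-c_\pm w})$, where $\varphi$ is holomorphic
and of bounded valence in the disk $|u|<e^{-R}$.
\end{defin}

\begin{lemma}\label{L4}
Let $y$ satisfy {\rm(A)} and have regular ends at $+\infty$ and $-\infty$.
Then either both ends are of type {\rm(P)} and $y$ is an algebraic function
of $w$, or both are of type {\rm(H)}, the ratio $c_-/c_+$ is rational, and
$y$ is an algebraic function of $e^{-c_+w}$.
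\end{lemma}

\pr The function $y$ is nonconstant and two-sided, so Lemma~\ref{L2}
applies. Put
\[
A_z=\{w\in\C\setminus E:\ Q(w,z)=0\},\qquad \omega_\pm=2\pi i/c_\pm .
\]

{\bf Step 1 (counting the points of $A_z$).} Choose loops $g_1,\dots,g_N$
with $g_jy_0=y^{(j)}$. There is $m_0\geq1$ such that they all fix $y_m$ for
every $m\ge m_0$. Fix such an $m$, one of the ends, and a point
$w\in A_z\cap(\Pi_\pm-m)$. Take a path which runs from $w_0$ along $\ell$
into $\Pi_\pm-m$, and then reaches $w$ inside $(\Pi_\pm-m)\setminus E$.

For some $j$, continuation of $y_0$ along $g_j$ followed by this path ends
with the value $z$. Along the same route, $y_m$ ends with the value
$y_\pm(w+m)$. The relations $P(y_i,y_{i+1})=0$, $0\le i<m$, persist, and
all values omit $Z$. Hence $y_\pm(w+m)$ belongs to a set of at most $d^m$
points which depends only on $z$ and $m$. So there is a number $M_m$,
independent of $z$, with the following property.

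\vspace{1mm}

$(*)$ {\it The set $A_z\cap(\Pi_\pm-m)$ has at most $M_m$ points if the end
is of type {\rm(P)}, and meets at most $M_m$ classes modulo
$\omega_\pm\Z$ if it is of type {\rm(H)}.}

\vspace{1mm}

{\bf Step 2 (finite singularities).} Every disk lies in $\Pi_+-m$ for large
$m$. By $(*)$, the number of points of $A_z$ in that disk is bounded
independently of $z$. The points at which some coefficient of $Q$ fails to
extend meromorphically form a closed countable set. By Lemma~\ref{L3} this
set has no isolated point, so it is empty. Thus $Q$ is a polynomial over
the field of functions meromorphic in $\C$. It is irreducible over this
field, since $G$ permutes its roots transitively.

{\bf Step 3 (behavior at infinity).} Let both ends be of type (P). For
large $m$, the half-planes $\Pi_--m_0$ and $\Pi_+-m$ cover $\C$. By $(*)$
and Lemma~\ref{L3} applied at $\infty$, the coefficients of $Q$ are
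rational.

Now let one end be of type (H), with period $\omega$. In its half-plane,
the extension of $y$ is a root of both $Q(w,\cdot)$ and
$Q(w+\omega,\cdot)$. These polynomials are monic and irreducible, so they
coincide. Let $\Pi$ be the half-plane of the other end. Choose
$w\in\Pi-m_0$ outside $E+\omega\Z$, and a root $z$ of $Q(w,\cdot)$. Then
$w+\omega\Z\subset A_z$, and infinitely many of these points lie in
$\Pi-m_0$. By $(*)$, the other end is also of type (H), and two of the
points are congruent modulo its period. Hence $c_-/c_+$ is rational. It is
negative because $\Re c_-<0<\Re c_+$.

Choose a positive integer $l$ with $l\omega_+\in\omega_-\Z$. The
coefficients of $Q$ are meromorphic functions of
$u=e^{-c_+w/l}\in\C\setminus\{0\}$. The half-planes $\Pi_\pm-m_0$
correspond to punctured neighborhoods of $u=0$ and $u=\infty$. By $(*)$ and
Lemma~\ref{L3}, the coefficients are rational in $u$. \epr

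To apply Lemma~\ref{L4}, we must show that orbits have regular ends. At a
parabolic point we use the following observation. Let $\Phi$ be as in
(\ref{fatou}), and let $n$ tend to one of $\pm\infty$. Suppose that $X$ is
holomorphic and zero-free in $\Sigma$, that $X(w+n)\to0$ locally uniformly,
and that $X(w+n+1)=\Phi(X(w+n))$ for large $|n|$. The sets of those $w$
whose orbits are absorbed by a given $\psi$ are open and disjoint, and they
cover $\Sigma$. So only one $\psi$ occurs. The function
$v(w)=\psi^{-1}(X(w+n))-n$ does not depend on $n$ for large $|n|$. It is
holomorphic in $\Sigma$, and
\begin{equation}\label{v}
X(w+n)=\psi(v(w)+n),\qquad v(w+1)=v(w)+1,
\end{equation}
where the first equality holds on each compact set for large $|n|$.

\begin{lemma}\label{L5}
Let $\Ss$ have a FID $\Omega$, and let $F=F_1$ belong to $\Ll^*$ with
$Z\cap\pl\Delta=\emptyset$. Let $z_*\in\Omega$, $z_*\ne\tau$. Then the
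orbit $\Psi(t)=F_t(z_*)$, $t\in\R$, extends holomorphically to a strip
$\Sigma$ and has two regular ends.

The end at $+\infty$ is of type {\rm(P)} if $\beta=0$. Otherwise it is of
type {\rm(H)}, and $c_+/\beta$ is rational. The number $c_-$ is real.
\end{lemma}

\pr {\bf Step 1 (the limits of the orbit).} The set $h(\Omega)$ is open and
invariant under the whole group in (\ref{koenigs}). So
$h^{-1}(e^{-\beta w}h(z_*))$, or $h^{-1}(h(z_*)+w)$ if $\beta=0$, extends
$\Psi$ to a strip $\Sigma$. There $\Psi'=-f(\Psi)$ and
$\Psi(w+1)=F(\Psi(w))$. By the Schwarz--Pick lemma, the hyperbolic distance
between $\Psi(t)$ and $\Psi(t+w)$ is bounded for $t\in\R$ and $w$ in a
compact subset of $\Sigma$.

Near each point of $\pl\Delta$, the function $F$ is a bounded root of a
polynomial with meromorphic coefficients, so it is given by a convergent
Puiseux series. Hence $F$ is continuous on $\overline\Delta$ and has
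finitely many fixed points on $\pl\Delta$.

We know that $\Psi(t)\to\tau$ as $t\to+\infty$. If $\Psi(t_j)$ stayed in a
compact subset of $\Delta$ for some $t_j\to-\infty$, we would have
$z_*=F_{-t_j}(\Psi(t_j))\to\tau$, which is false. So $|\Psi(t)|\to1$ as
$t\to-\infty$, and the bound on hyperbolic distances gives
$F(\Psi(t))-\Psi(t)\to0$. The limit set at $-\infty$ is connected and
consists of fixed points of $F$. It is therefore a single point.

If $\tau\in\Delta$, the end at $+\infty$ is of type (H) with $c_+=\beta$,
by the formula for $\Psi$. It remains to treat an end whose limit $\zeta$
lies on $\pl\Delta$. Below, $n$ tends to the corresponding infinity. The
ratio $(1-|\Psi(n+1)|)/(1-|\Psi(n)|)$ is bounded. By the
Julia--Carath\'eodory theorem, $F$ has an angular derivative
$\lambda\in(0,\infty)$ at $\zeta$.

For a suitable positive integer $m$, use the variable
\[
x=\left(\frac{\zeta-z}{\zeta+z}\right)^{1/m},\qquad
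z=\chi(x):=\zeta\,\frac{1-x^m}{1+x^m}\,,
\]
with the principal branch. The Puiseux expansion says that
$(\zeta-F)/(\zeta+F)$ is a convergent power series $\lambda x^m(1+O(x))$.
So $F$ is represented in this variable by a holomorphic germ
$\Phi(x)=\lambda^{1/m}x+\cdots$, different from the identity. Put
\[
Y=\frac{\zeta+\Psi}{\zeta-\Psi}\,,\qquad X=Y^{-1/m}.
\]
Then $\Re Y>0$, $X(w+n)\to0$ locally uniformly in $\Sigma$, and
$X(w+n+1)=\Phi(X(w+n))$ for large $|n|$.

{\bf Step 2 ($\lambda\ne1$).} Let $\kappa(x)=x+\cdots$ linearize $\Phi$.
The function $V(w)=\lambda^{-n/m}\kappa(X(w+n))$ does not depend on $n$ for
large $|n|$. It is holomorphic and zero-free in $\Sigma$, and
$V(w+1)=\lambda^{1/m}V(w)$. Moreover, $\lambda^{-n}/Y(w+n)\to V(w)^m$. Thus
the nonconstant function $V^m$ has nonnegative, hence positive, real part.
This means that $\Psi(w+n)\to\zeta$ nontangentially.

By (\ref{bp}) and the Julia--Carath\'eodory theorem, applied to $p$ if
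$\zeta=\tau$ and to $1/p$ otherwise, $f(z)/(z-\zeta)$ has an angular limit
$f'(\zeta)$, which is real or infinite. Therefore
\[
m\frac{V'(w)}{V(w)}=-\lim_n\frac{Y'(w+n)}{Y(w+n)}
=\lim_n\frac{2\zeta f(\Psi(w+n))}{\zeta^2-\Psi(w+n)^2}=-f'(\zeta).
\]
So $V(w)=Ce^{-cw}$, where $c=f'(\zeta)/m$ is real. The sign of $c$ is the
required one, because $V(n)=\kappa(X(n))\to0$. Near this end,
$\Psi(w)=\chi(\kappa^{-1}(Ce^{-cw}))$, which is of type (H).

{\bf Step 3 ($\lambda=1$).} A boundary fixed point with angular derivative
$1$ is the Denjoy--Wolff point. So $\zeta=\tau$, and (\ref{bp}) gives
\begin{equation}\label{Y}
Y'=2p(\Psi).
\end{equation}
Take $\psi$ and $v$ as in (\ref{v}). We claim that $v'$ is constant. Put
$d_n=(\psi^{-m})'(n)$. By (\ref{fatou}), $d_n/|d_n|$ has a limit
$e^{i\alpha}$, and
\begin{equation}\label{lim}
Y'(w+n)/d_n\to v'(w)
\end{equation}
locally uniformly in $\Sigma$. By (\ref{Y}), the harmonic function
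$\Re(e^{i\alpha}v')$ is nonnegative. Its integral over $[0,1]$ equals
$\cos\alpha$. If $\cos\alpha=0$, this function vanishes identically, and
the claim follows.

Let $\cos\alpha>0$. For each positive integer $L$, (\ref{lim}) gives
\[
\Re Y(n)\ge\Re\bigl(Y(n)-Y(n-L)\bigr)=|d_n|\bigl(L\cos\alpha+o(1)\bigr).
\]
Hence $d_n=o(\Re Y(n))$. Since $Y(w+n)-Y(n)=O(d_n)$, the hyperbolic
distance between $\Psi(w+n)$ and $\Psi(n)$ tends to zero. The Schwarz--Pick
lemma for $p$ gives $p(\Psi(w+n))/p(\Psi(n))\to1$; this is trivial if $p$
is constant. By (\ref{Y}) and (\ref{lim}), $v'(w)=v'(0)$.

Thus $v(w)=w+b$ for some $b\in\C$. Near this end,
$\Psi(w)=\chi(\psi(w+b))$, which has valence at most $m$ in a vertical
half-plane. So the end is of type (P).

Finally, at $+\infty$ we have $\zeta=\tau$ and $\lambda=e^{-\beta}$, which
gives the remaining assertions. \epr

We can now prove the theorems.

\vspace{2mm}

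\noindent{\bf Proof of Theorem \ref{T1}.} The implications
(iv)$\Longrightarrow$(iii)$\Longrightarrow$(ii)$\Longrightarrow$(i) are
clear from (\ref{koenigs}). Assume (i). After rescaling time, we may take
$t=1$. The orbit $\Psi$ of Lemma~\ref{L5} satisfies (A). By Lemma~\ref{L4},
it is an algebraic function of $e^{-\beta w}$ if $\beta\ne0$, and of $w$ if
$\beta=0$. In both cases $\Psi$ is an algebraic function of $h(\Psi)$,
which proves (iv).

It follows that $f$, which equals $\beta h/h'$ or $-1/h'$, is algebraic. So
it has finitely many boundary null points. If $\beta\ne0$, then $\beta$ is
a rational multiple of the real number $c_-$. At a repelling point $\eta$,
the quotient $(z-\eta)h'(z)/h(z)$ tends to $\beta/f'(\eta)$. It also tends
to the leading exponent of the Puiseux series of $h$, which is rational. If
$\beta=0$, a repelling point would give $h'(z)\sim C/(z-\eta)$ with
$C\ne0$. This is impossible for the derivative of a Puiseux series. \epr

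\noindent{\bf Proof of Theorem \ref{T2}.} If (a) or (b) holds, then
continuation of $h$ along the orbit gives (\ref{koenigs}) with
$\beta=f'(z_+)$. So $f$ and all $F_t$ are algebraic.

Conversely, let $F=F_1\in\Ll^*$. The points $z_\pm$ are zeros of $f$, and
$\overline{\Psi(\R)}$ is a compact subset of $D$. Solving the differential
equation in complex time, we extend $\Psi$ to a strip $\Sigma$. There
$\Psi$ omits $z_\pm$, $\Psi(w+1)=F(\Psi(w))$, and $\Psi(w+n)\to z_\pm$
locally uniformly as $n\to\pm\infty$.

If $f'(z_\pm)\ne0$, the vector field is linear in a local coordinate
$\kappa$ at $z_\pm$. So $\kappa(\Psi(w))=Ce^{-f'(z_\pm)w}$ near this end.
Since this tends to zero, the end is of type (H) with $c_\pm=f'(z_\pm)$.

If $f'(z_\pm)=0$, then $F(z)-z\sim-f(z)$ as $z\to z_\pm$, and (\ref{v})
applies to $X=\Psi-z_\pm$. By (\ref{fatou}),
\[
\psi'(v(w)+n)\,v'(w)=\Psi'(w+n)\sim\Psi(w+n+1)-\Psi(w+n)\sim\psi'(v(w)+n).
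\]
So $v'=1$, and the end is of type (P).

By Lemma~\ref{L4}, the ends have the same type. Define $h$ near $\Psi(0)$
by $h(\Psi(w))=e^{-f'(z_+)w}$ for type (H), and by $h(\Psi(w))=w$ for type
(P). The same lemma now gives (a) or (b), respectively. \epr

\noindent{\bf Proof of Theorem \ref{T3}.} The implication
(i)$\Longrightarrow$(ii) was recalled above. For
(iii)$\Longrightarrow$(i), use the flow
$\sigma\mapsto\sigma(1+t\sigma^k)^{-1/k}$.

Assume (ii), so that $\psi_-(w)=\psi_+(w+b)$ in an upper or lower
half-plane. Restrict this function to a horizontal strip far inside that
half-plane, and translate the strip to $\Sigma$. We obtain a solution of
(A) with two ends of type (P). By Lemma~\ref{L4}, $h=\psi_+^{-1}$ is
algebraic. Its Puiseux series at $0$ satisfies $h\circ F=h+1$.

Composition with $F$ preserves the classes of exponents modulo $1$. So the
part $h_*$ of this series with nonintegral exponents satisfies
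$h_*\circ F=h_*$. But
\begin{equation}\label{lead}
F(z)^\nu-z^\nu=a\nu z^{\nu+k}+\cdots,
\end{equation}
and considering the lowest term shows that $h_*=0$. Thus $h$ is meromorphic
at $0$. By (\ref{lead}) again, it has a pole of order $k$. The function
$\sigma=h^{-1/k}$ satisfies (iii). \epr

\noindent{\bf Proof of Theorem \ref{T4}.} In case (a), put $K=\C(w)$. After
replacing $w$ by $w+iT$ with $T$ large, $y$ is holomorphic in a strip
$\Sigma$ and extends to a left and a right half-plane. In case (b), put
$K=\C(q^w)$ and $y(w)=Y(q^w)$. In both cases $y$ is two-sided, and we may
assume that it is nonconstant.

Let $m\ge0$ be the least integer for which $y_0,\dots,y_m$ are
algebraically dependent over $K$. Any $m$ consecutive translates are then
independent. Hence $y_m$ is algebraic over $K(y_0,\dots,y_{m-1})$, and
$y_0$ is algebraic over $K(y_1,\dots,y_m)$. So (B) holds, and every
translate of $y$ is algebraic over each of the fields
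$K_j=K(y_j,\dots,y_{j+m-1})$.

Let $s$ be a coefficient of the polynomial $Q$ of Lemma~\ref{L2}. By part
(ii) of that lemma, $s$ is algebraic over each $K_j$. Given $r$, take $j$
so negative that all elements of $K_j$ are meromorphic in $D_r$. Then $s$
satisfies a monic equation with coefficients meromorphic in $D_r$. So if
$s$ is meromorphic in a punctured neighborhood of a point, it is
meromorphic at that point. As in Step 2 of Lemma~\ref{L4}, it follows that
$s$ is meromorphic in $\C$.

In case (a), the elements of $K_0$ are meromorphic at $\infty$ in the
variable $w^{1/l}$. So $s$ has at most polynomial growth at $\infty$ and is
rational. Since $Q(w,y(w))=0$, the function $y$ is algebraic.

In case (b), the elements of $K_0$ are meromorphic at $0$ and at $\infty$
in the variable $x=q^w$. By Puiseux's theorem, there is a positive integer
$l$ such that, in a left and in a right half-plane, $s$ is a function of
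$u=q^{w/l}$ meromorphic at $u=0$ and at $u=\infty$, respectively. By the
identity theorem, $s$ has period $2\pi il/\log q$ in $\C$. So it is a
rational function of $u$, and $Y$ is algebraic. \epr

\noindent{\bf Remark 2.} Our results do not cover a backward orbit that
lands at a fixed point with infinite angular derivative, as in the second
part of Example~2. Such an orbit need not have a regular end at $-\infty$,
and $h$ need not be algebraic. We do not know whether, when $F_1$ is
algebraic, $h$ must then be a constant multiple of a power of the logarithm
of an algebraic function.

\vspace{3mm}

\noindent{\bf Appendix.} The work of Karlin and McGregor was motivated by
branching processes \cite{KM1}. A Galton--Watson process with offspring
generating function $F(z)=\sum p_jz^j\not\equiv z$ is {\it embeddable} if
it is a continuous time Markov branching process observed at integer times.
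This means that $F=F_1$ for a semigroup with generator
\begin{equation}\label{br}
f(z)=a\bigl(z-B(z)\bigr),
\end{equation}
where $a>0$ and $B(z)=\sum_{j\ne1}b_jz^j$ is a probability generating
function. The mean $M=F'(1^-)$ then equals $e^{a(B'(1^-)-1)}$. See
\cite[Chapter III]{AN}, and \cite{Go} for general embeddability criteria.
For algebraic offspring laws our theorems give the following description.

\begin{corol}
Let $F\not\equiv z$ be an algebraic probability generating function.
Suppose that either $1<M<\infty$, or $M=1$ and $F$ is holomorphic at $1$.
Then $F$ is embeddable if and only if it is the time-one map of a generator
{\rm(\ref{br})} whose K{\oe}nigs function is algebraic.

In this case, the generating function of the population is algebraic at
every time $t\ge0$, and the irreducible equation of $F$ has the same degree
in both variables. If $M>1$ and $\tau$ is the extinction probability, then
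$\log F'(\tau)/\log M$ is rational.
\end{corol}

\pr Only necessity requires proof. If $1<M<\infty$, the Denjoy--Wolff point
is $\tau\in[0,1)$, and $1$ is a repelling point with $f'(1)=-\log M$. By
\cite[Theorem 1]{ESZ} there is a FID, so Theorem~\ref{T1} applies.

Let $M=1$. By Pringsheim's theorem, the series of $F$ has radius of
convergence greater than $1$. Consider the event that the initial particle
splits into $j\ge2$ particles and nothing else happens before time $1$. It
gives
\[
p_j\ge b_j\int_0^1ae^{-a(1-t)}e^{-ajt}\,dt\ge e^{-a}(1-e^{-a})\,\frac{b_j}{j}\,.
\]
So $f$ is holomorphic at $1$, and Theorem~\ref{T3} applies there. It yields
an algebraic germ $h_1=\sigma^{-k}$ with $h_1\circ F=h_1+1$. The
meromorphic germ $h_1'f$ is invariant under $F$, and hence is a nonzero
constant by (\ref{lead}). Thus the K{\oe}nigs function is an affine
function of $h_1$.

The assertion on degrees follows from Remark~1. \epr

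\end{document}
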